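\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\TTd}{\mathbb{T}^d}
\newcommand{\TND}{\mathbb{T}^d_N}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\La}[1]{\|#1\|_{L^\alpha_{t,x}}}

\title[Large Deviations from a Translation Estimate]{The Porous Medium Equation:\\ Large Deviations from a Translation Estimate}
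\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gess and Heydecker that the rescaled zero-range process satisfies a large deviation principle around the porous medium equation $\partial_tu=\frac12\Delta u^\alpha$, however slowly the particle size $\chi_N$ tends to zero. Their multiscale argument is replaced by one estimate on spatial translates of the configuration. This estimate absorbs its own error term and gives strong compactness in $L^\alpha$. A separate matching argument sharpens their integrability estimate to the explicit exponent $\alpha+1/d$, uniformly in the particle size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Large deviations from the hydrodynamic limit are well understood for many gradient lattice gases whose diffusivity is bounded above and below \cite{KOV,BKL,KL}. The basic equation for which both bounds fail is the porous medium equation
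\begin{equation}\label{eq: PME}
\partial_tu_t=\tfrac12\Delta(u_t^\alpha),\qquad x\in\TTd,\quad t\in[0,T],\qquad\alpha>1.
\end{equation}
Gess and Heydecker \cite{GH23} derived \eqref{eq: PME} from a zero-range process $\eta^N_\bullet$ with jump rate $dk^\alpha$, lattice spacing $1/N$ and particle size $\chi_N$. They identified its large deviations when $N^2\chi_N^{\min(1,\alpha/2)}$ is bounded, and in \cite{GH26} they removed this restriction. The purpose of this paper is to give a simpler proof of the latter result. The objects in its statement are defined in Section \ref{sec: prelim}.

\begin{theorem}[{\cite[Theorem 1]{GH26}}]\label{thrm: LDP}
Let $d\ge1$, $\alpha\ge1$, $\chi_N\to0$ and $\rho\in C(\TTd,(0,\infty))$. Let $\PP^N_\rho$ be the law of the rescaled zero-range process started from the local equilibrium $\Pi^N_\rho$, and set $\gamma_N:=N^d/\chi_N$. For all closed $\mathcal E$ and open $\cU$ in the Skorokhod space $\DD$,
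\[
\limsup_N\frac1{\gamma_N}\log\PP^N_\rho(\mathcal E)\le-\inf_{\mathcal E}\cI_\rho,\qquad
\liminf_N\frac1{\gamma_N}\log\PP^N_\rho(\cU)\ge-\inf_{\cU}\cI_\rho .
\]
The rate function $\cI_\rho$, given by \eqref{eq: rate}, has compact sublevel sets.
\end{theorem}

The difficulty is to pass to the limit in the unbounded nonlinearity $(\eta^N)^\alpha$. In \cite{GH26} this starts from a uniform integrability estimate. Its proof iterates coarse-grained Sobolev inequalities over a possibly diverging number of scales, with weighted partitions and an Orlicz norm adapted to $(\chi_N)$. We show that no preliminary integrability estimate is needed, and that a single scale suffices.

We prove both bounds in full. Apart from textbook facts, the only input is the uniqueness theorem of Fehrman and Gess \cite{FG} for the skeleton equation, stated as Proposition \ref{prop: FG}. This is a deterministic result involving neither $N$ nor $\chi_N$, and the proofs in \cite{GH23,GH26} also rest on it.

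\subsection{Statement of Results}
Throughout, we work in the setting of Theorem \ref{thrm: LDP}. For $z>0$, we call a sequence of sets $A_N$ of paths of the particle system \emph{$z$-likely} if
\[
\limsup_N\gamma_N^{-1}\log\PP^N_\rho(A_N^c)\le-z.
\]
We write $\|\cdot\|_p$ and $\|\cdot\|_{L^p_{t,x}}$ for the norms of $L^p(\TTd)$ and $L^p([0,T]\times\TTd)$, and $\tau_hu:=u(\cdot+h)$ for spatial translation. The key estimate is the following.

\begin{theorem}[Translation Estimate]\label{thrm: translation}
For every $z>0$ there is $C<\infty$ such that the sets $B_N$ of paths $\eta$ satisfying
\begin{equation}\label{eq: translation}
\sup_{t\le T}\|\eta_t\|_1\le C,\qquad\La{\eta}^\alpha\le C,\qquad
\La{\eta-\tau_h\eta}^\alpha\le C\big(|h|+\sqrt{\chi_N}\big)\ \text{ for all }h\in\RR^d
\end{equation}
are $z$-likely.
\end{theorem}

This contains the superexponential estimate \cite[Theorem 2]{GH26}, with a rate. Indeed, the average $\overline\eta$ of $\eta$ over boxes of macroscopic radius $\epsilon$ is an average of translates. On $B_N$, H\"older's inequality therefore gives $\|\eta^\alpha-\overline\eta^\alpha\|_{L^1_{t,x}}\le C'(\epsilon+\sqrt{\chi_N})^{1/\alpha}$. We use Theorem \ref{thrm: translation} through the next statement, from which both large deviation bounds follow.

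\begin{proposition}[Exponential Compactness]\label{prop: compact}
For every $z>0$ there are $z$-likely sets $K_N\subset B_N$ with the following property. Any sequence $\eta^N\in K_N$, indexed by an infinite set of integers $N$, has a subsequence which converges both in $\DD$ and in $L^\alpha_{t,x}$ to a path $u$ with $\cI_\rho(u)\le z$.
\end{proposition}

The last result is not used for Theorem \ref{thrm: LDP}. We include it because it recovers the central estimate of \cite{GH26} in a stronger form, also without multiple scales.

\begin{theorem}[Integrability of the Diffusivity]\label{thrm: int}
Let $a,b>0$ and $p:=\alpha+1/d$. There are $\beta>0$ and $C<\infty$, depending only on $d,\alpha,b$, such that, whenever $N\ge3$ and $0<\chi_N\le b$,
\[
\frac1{\gamma_N}\log\EE^N_a\exp\Big(\beta\gamma_N\int_0^T\|\eta_t\|_p^p\,1(\|\eta_t\|_1\le b)\,dt\Big)\le CT .
\]
\end{theorem}

For $\Phi(v)=|v|^{p/\alpha}$, the Orlicz norm of $\eta^\alpha$ is $\|\eta\|_p^\alpha$. By Young's inequality, \cite[Theorem 3]{GH26} thus holds with this $\Phi$, for every sequence $\chi_N\to0$ and with any constant in the exponent.

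\subsection{A Sketch Proof of Theorem \ref{thrm: translation}}
Reversibility implies that, for a bounded lattice vector field $G$ and outside an exponentially rare event,
\[
\int_0^T\langle\eta_t^\alpha,-\operatorname{div}G\rangle\,dt\lesssim1+\int_0^T\langle\eta_t^\alpha,|G|^2\rangle\,dt .
\]
The field may depend on all particles except the one that jumps. Let $\varphi$ be the sign of $\eta-\tau_h\eta$, smoothed at a level $\epsilon\ge|h|$. Then $\epsilon^{-1}(\varphi-\tau_{-h}\varphi)=-\operatorname{div}G$ for a field with $|G|\le1$. Ignoring the jumping particle changes this divergence by $O(\chi_N/\epsilon^2)$, which is bounded if $\epsilon\ge\sqrt{\chi_N}$. A summation by parts then gives
\[
\La{\eta-\tau_h\eta}^\alpha\lesssim\big(|h|+\sqrt{\chi_N}\big)\big(1+\La\eta^\alpha\big).
\]
The norm on the right needs no separate estimate. The inequality says that $\eta$ differs from its mollification, at a small but fixed scale, by a constant plus a small fraction of its own norm. The mollification is bounded by a multiple of the conserved mass, so the norm of $\eta$ is bounded too.

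\subsection{Organisation of the Paper}
After a discussion of the literature, Section \ref{sec: prelim} gives the definitions and the inequality coming from reversibility. Theorem \ref{thrm: translation} is proved in Section \ref{sec: translation}. Section \ref{sec: compact} proves Proposition \ref{prop: compact} and the upper bound, and Section \ref{sec: lower} completes the proof of Theorem \ref{thrm: LDP}. Section \ref{sec: int} proves Theorem \ref{thrm: int}.

\subsection{Literature Review and Discussion}
\subsubsection{The Rescaled Zero-Range Process}
The closest works are \cite{GH23,GH26}. The idea of using strong $L^\alpha_{t,x}$ compactness as the replacement lemma comes from \cite[Theorem 3]{GH23}, where the compactness is obtained from nearest-neighbour gradients and needs the scaling relation. Our inequality \eqref{eq: two point} is a relative of the two-point estimate in \cite[Lemma 3.7]{GH26}. That estimate has an error term proportional to $1+\|\eta\|_\alpha^\alpha$, which is controlled there by the multiscale argument. Our main observation is that such an error can be absorbed.

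\subsubsection{Classical Ingredients}
Lemma \ref{lemma: reversal} is a form of the usual Feynman--Kac bound \cite[Appendix 1]{KL}, and we prove it by the forward--backward martingale device of Lyons and Zheng \cite{LZ}. Telescoping along a lattice path is the moving-particle argument of the two-block estimate \cite{GPV,KOV}. The duality arguments which identify the entropy dissipation and the control are standard; see \cite[Chapters 5 and 10]{KL} and \cite{FGH}.

For the lower bound we tilt directly by a rough control and appeal to uniqueness. This follows the weak convergence method \cite{BDM}, which is applied to conservative SPDEs in \cite{FG}. It removes the approximation by smooth paths used in \cite{GH23,GH26}.

\subsubsection{Mass Transport}
The proof of Theorem \ref{thrm: int} adapts the transport proof of the isoperimetric and Sobolev inequalities, due to Gromov and to Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Lattice versions of its arithmetic--geometric mean step appear in \cite{Ham,PG}. Theorem \ref{thrm: int} also covers a fixed particle size, but we make no claim about a large deviation principle in that case.

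\section{Preliminaries}\label{sec: prelim}

\subsection{The Process}
We take $N\ge3$ and abbreviate $\chi=\chi_N$. Let $\TND:=(N^{-1}\mathbb Z/\mathbb Z)^d\subset\TTd$ and $X_N:=\{0,\chi,2\chi,\dots\}^{\TND}$. The letter $e$ always ranges over the $2d$ unit vectors $\pm e_1,\dots,\pm e_d$. If $\eta(x)>0$, then $\eta^{-x}:=\eta-\chi1_x$ is the configuration with one particle removed from $x$. For each $x$ and $e$, the process jumps
\begin{equation}\label{eq: rates}
\text{from }\eta\text{ to }\eta^{-x}+\chi1_{x+e/N}\qquad\text{at rate}\qquad r(\eta,x):=\frac{N^2}{2\chi}\eta(x)^\alpha .
\end{equation}
The mass is conserved, so given its initial state the process is a finite Markov chain.

Functions on $\TND$ are extended to $\TTd$ as constants on the cubes of side $1/N$ centred at the lattice points, and $\langle f,u\rangle:=\int_{\TTd}fu$. Conversely, $f^N(x)$ denotes the average of $f\in L^1(\TTd)$ over the cube centred at $x$. Thus $\langle f,\eta\rangle=N^{-d}\sum_xf^N(x)\eta(x)$.

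The local equilibrium $\Pi^N_\rho$ is the product measure with marginals
\begin{equation}\label{eq: Pi}
\Pi^N_\rho\big(\eta(x)=k\chi\big)=\frac1{Z(\rho(x)/\chi)}\Big(\frac{(\rho(x)/\chi)^k}{k!}\Big)^\alpha,\qquad Z(\lambda):=\sum_{k\ge0}\Big(\frac{\lambda^k}{k!}\Big)^\alpha .
\end{equation}
For a constant profile $a$, the quantity $(\zeta(x)+\chi)^\alpha\,\Pi^N_a(\zeta+\chi1_x)=a^\alpha\Pi^N_a(\zeta)$ does not depend on $x$. Hence $\Pi^N_a$ is reversible.

Since $\alpha\ge1$, we have $1\le Z(\lambda)\le\ee^{\alpha\lambda}$. Stirling's formula for the term $k=\lfloor\lambda\rfloor$ then shows that $\lambda^{-1}\log Z(\lambda)\to\alpha$ as $\lambda\to\infty$. Consequently, for $f\in C(\TTd)$,
\begin{equation}\label{eq: Laplace}
\frac1{\gamma_N}\log\EE^N_\rho\,\ee^{\gamma_N\langle f,\eta_0\rangle}
=\frac\chi{N^d}\sum_x\log\frac{Z(\rho(x)\ee^{f^N(x)/\alpha}/\chi)}{Z(\rho(x)/\chi)}
\longrightarrow\Lambda_\rho(f):=\alpha\langle\rho,\ee^{f/\alpha}-1\rangle .
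\end{equation}
In Sections \ref{sec: translation}--\ref{sec: lower} we fix $a:=\max\rho$. Then \eqref{eq: Pi} gives $\Pi^N_\rho\le Z(a/\chi)^{N^d}\Pi^N_a$, and so
\begin{equation}\label{eq: domination}
\PP^N_\rho\le\ee^{\alpha a\gamma_N}\,\PP^N_a .
\end{equation}
To allow for this factor, we write $z':=z+\alpha a$.

\subsection{Topology and Rate Function}
We equip $L^1(\TTd,[0,\infty))$ with a metric for weak convergence against continuous functions, and let $\DD$ be the corresponding Skorokhod space on $[0,T]$. Let $g\in L^2_{t,x}$ be $\RR^d$-valued. As in \cite{FG,GH23}, a path $u\in\DD$ \emph{solves the skeleton equation}
\[
\partial_tu=\tfrac12\Delta u^\alpha-\nabla\cdot(u^{\alpha/2}g)
\]
if it is continuous, if $u^{\alpha/2}\in L^2([0,T],H^1(\TTd))$, and if for all $t\le T$ and $\varphi\in C^\infty(\TTd)$,
\begin{equation}\label{eq: sk}
\langle\varphi,u_t-u_0\rangle=\int_0^t\Big(\tfrac12\langle\Delta\varphi,u_s^\alpha\rangle+\langle\nabla\varphi,u_s^{\alpha/2}g_s\rangle\Big)ds .
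\end{equation}
Let $\cH_\rho(v):=\int_{\TTd}(v\log(v/\rho)-v+\rho)$. The rate function of \cite{GH23} is
\begin{equation}\label{eq: rate}
\cI_\rho(u):=\alpha\cH_\rho(u_0)+\tfrac12\inf\big\{\|g\|_{L^2_{t,x}}^2:\ u\text{ solves the skeleton equation with control }g\big\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{proposition}[Fehrman--Gess]\label{prop: FG}
Let $\alpha\ge1$ and $g\in L^2_{t,x}$, and let $u_0\in L^1(\TTd,[0,\infty))$ satisfy $\int u_0\log u_0<\infty$. The skeleton equation with control $g$ has at most one solution starting from $u_0$.
\end{proposition}

This is part (1) of the first theorem in the introduction of \cite{FG} (Theorems 3.3 and 4.3 of the arXiv version), for the nonlinearity $u^\alpha$. A linear change of time accounts for the factor $\frac12$.

We also use two standard facts about entropy; see \cite[Lemma 6.2.13]{DZ} and \cite[Appendix 1]{KL}. First, for a finite nonnegative measure $\pi$ on $\TTd$,
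\begin{equation}\label{eq: DV}
\sup_{f\in C(\TTd)}\big\{\langle f,\pi\rangle-\Lambda_\rho(f)\big\}=
\begin{cases}\alpha\cH_\rho(v)&\text{if }\pi=v\,dx,\\ \infty&\text{if $\pi$ has no density.}\end{cases}
\end{equation}
Second, the relative entropy of two probability measures satisfies, for every event $A$,
\begin{equation}\label{eq: entropy ineq}
\QQ(A)\log\frac1{\PP(A)}\le\Ent(\QQ|\PP)+\log2 .
\end{equation}

\subsection{Time Reversal}
A \emph{field} is a family of real numbers $G_t(\zeta;x,e)$, indexed by $t\in[0,T]$, $\zeta\in X_N$, $x\in\TND$ and $e$, which is measurable in $t$ and satisfies
\[
|G|\le N,\qquad G_t(\zeta;x+e/N,-e)=-G_t(\zeta;x,e).
\]
Here $\zeta$ stands for the particles which do not move. Omitting empty sites from the sum, we set
\begin{equation}\label{eq: AG}
\cA_G(t,\eta):=-\frac1{2N^d}\sum_x\eta(x)^\alpha\sum_e\Big(NG_t(\eta^{-x};x,e)+G_t(\eta^{-x};x,e)^2\Big).
\end{equation}

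\begin{lemma}\label{lemma: reversal}
For every field $G$ and every $a>0$,
\[
\EE^N_a\exp\Big(\gamma_N\int_0^T\cA_G(t,\eta_t)\,dt\Big)\le1 .
\]
\end{lemma}

\begin{proof}
Give a jump from $\zeta+\chi1_x$ to $\zeta+\chi1_{x+e/N}$ at time $t$ the weight $G_t(\zeta;x,e)/N$. Let $S$ be the total weight of the jumps in $[0,T]$, and let
\[
R:=\int_0^T\sum_{x,e}r(\eta_t,x)\big(\ee^{G_t(\eta_t^{-x};x,e)/N}-1\big)\,dt .
\]
Then $\ee^{S-R}$ is a Girsanov density, so $\EE^N_a\ee^{S-R}=1$. The time-reversed path also has law $\PP^N_a$, and we apply the same identity to it with the field $G_{T-t}$. Each jump is reversed with the same $\zeta$, so $S$ changes sign, while $R$ is unchanged. Hence $\EE^N_a\ee^{-S-R}=1$. Averaging the two identities gives
\[
\EE^N_a\ee^{-R}\le\EE^N_a\big[\ee^{-R}\cosh S\big]=1 .
\]
Finally, $-R\ge\gamma_N\int_0^T\cA_G(t,\eta_t)\,dt$, because $\ee^\theta-1\le\theta+\theta^2$ for $|\theta|\le1$.
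\end{proof}

By \eqref{eq: domination} and Markov's inequality, every field therefore satisfies
\begin{equation}\label{eq: tail}
\PP^N_\rho\Big(\int_0^T\cA_G(t,\eta_t)\,dt>z'\Big)\le\ee^{-z\gamma_N}.
\end{equation}

\section{Translation Estimate}\label{sec: translation}

For $\delta>0$, let $\kappa_\delta$ be a continuous probability density on $\TTd$ supported within distance $\delta$ of the origin. Every path with $\sup_t\|\eta_t\|_1\le b$ satisfies
\begin{equation}\label{eq: mollify}
\La{\eta-\kappa_\delta*\eta}\le\sup_{|h|\le\delta}\La{\eta-\tau_h\eta},\qquad 0\le\kappa_\delta*\eta\le b\|\kappa_\delta\|_\infty .
\end{equation}
It follows that, for $0\le s\le t\le T$,
\begin{equation}\label{eq: split}
\int_s^t\|\eta_\sigma\|_\alpha^\alpha\,d\sigma\le2^\alpha\sup_{|h|\le\delta}\La{\eta-\tau_h\eta}^\alpha+(t-s)\big(2b\|\kappa_\delta\|_\infty\big)^\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thrm: translation}]
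We may assume that $\chi\le1$.

\step{1. One Lattice Translation}
Fix $1\le i\le d$ and $1\le k\le N$. Set $h:=ke_i/N$ and $\epsilon:=\max(k/N,\sqrt\chi)\le1$, and let
\[
\psi(v):=\max\big(-1,\min(v/\epsilon,1)\big),\qquad\varphi_\zeta:=\psi(\zeta-\tau_h\zeta).
\]
Define a time-independent field, vanishing in all directions other than $\pm e_i$, by
\[
G(\zeta;x,e_i):=-\frac1{\epsilon N}\sum_{j=0}^{k-1}\varphi_\zeta\Big(x-\frac{je_i}N\Big),\qquad
G(\zeta;x,-e_i):=\frac1{\epsilon N}\sum_{j=1}^{k}\varphi_\zeta\Big(x-\frac{je_i}N\Big).
\]
Then $|G|\le1$ and $\sum_eG^2\le2$. The two sums telescope:
\[
-N\sum_eG(\zeta;x,e)=\epsilon^{-1}\big(\varphi_\zeta(x)-\varphi_\zeta(x-h)\big).
\]
Removing one particle from $\eta$ changes each value of $\varphi_\eta$ by at most $\chi/\epsilon\le\epsilon$. Inserting these facts into \eqref{eq: AG} and summing by parts, we find
\[
\cA_G(\eta)\ge\frac1{2\epsilon}\langle\eta^\alpha,\varphi_\eta-\tau_{-h}\varphi_\eta\rangle-2\|\eta\|_\alpha^\alpha
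=\frac1{2\epsilon}\big\langle\eta^\alpha-\tau_h\eta^\alpha,\psi(\eta-\tau_h\eta)\big\rangle-2\|\eta\|_\alpha^\alpha .
\]
For $v,w\ge0$ we have $(v^\alpha-w^\alpha)\psi(v-w)\ge|v-w|^\alpha-\epsilon$. Indeed, if $|v-w|\ge\epsilon$, the left-hand side is $|v^\alpha-w^\alpha|\ge|v-w|^\alpha$. Otherwise the left-hand side is nonnegative and the right-hand side is negative. Thus
\begin{equation}\label{eq: two point}
\cA_G(\eta)\ge\frac1{2\epsilon}\|\eta-\tau_h\eta\|_\alpha^\alpha-\frac12-2\|\eta\|_\alpha^\alpha .
\end{equation}

\step{2. All Translations}
Let $b:=z+\Lambda_\rho(1)$. Consider the event that the mass is at most $b$, and that $\int_0^T\cA_G(\eta_t)\,dt\le z'$ for each of the $dN$ fields of Step 1. It is $z$-likely by \eqref{eq: Laplace} with $f=1$ and by \eqref{eq: tail}, since $\log(dN)=o(\gamma_N)$. From now on we work on this event. By \eqref{eq: two point},
\[
\La{\eta-\tau_{\ell e_i}\eta}^\alpha\le\big(|\ell|+\sqrt\chi\big)\big(2z'+T+4\La\eta^\alpha\big)
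\]
for every $i$ and every $\ell\in\{0,1/N,\dots,1\}$. Since $\eta_t$ is constant on cubes, both sides are affine in $\ell$ between consecutive multiples of $1/N$. The left-hand side is also even and $1$-periodic, so the bound holds for all real $\ell$. The triangle inequality now gives
\begin{equation}\label{eq: unabsorbed}
\La{\eta-\tau_h\eta}^\alpha\le d^\alpha\big(|h|+\sqrt\chi\big)\big(2z'+T+4\La\eta^\alpha\big)\qquad\text{for all }h\in\RR^d .
\end{equation}

\step{3. Absorption}
Fix $\delta:=\frac1{16}(2d)^{-\alpha}$, and let $N$ be so large that $\sqrt\chi\le\delta$. Inserting \eqref{eq: unabsorbed} into \eqref{eq: split} yields
\[
\La\eta^\alpha\le\tfrac12\La\eta^\alpha+\tfrac18(2z'+T)+T\big(2b\|\kappa_\delta\|_\infty\big)^\alpha .
\]
The norm is finite, because $\eta\le bN^d$. It is therefore bounded independently of $N$, and \eqref{eq: unabsorbed} becomes the last inequality in \eqref{eq: translation}.
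\end{proof}

\section{Exponential Compactness and the Upper Bound}\label{sec: compact}

For a smooth function $H$ on $[0,T]\times\TTd$, let
\[
q^N_H(t,x):=N^2\sum_e\big(\ee^{H^N_t(x+e/N)-H^N_t(x)}-1\big).
\]
By Taylor's formula, $q^N_H\to\Delta H+|\nabla H|^2$ uniformly. Set
\[
\Gamma^N_{s,t}(H,\eta):=\langle H_t,\eta_t\rangle-\langle H_s,\eta_s\rangle-\int_s^t\Big(\langle\partial_\sigma H_\sigma,\eta_\sigma\rangle+\tfrac12\langle q^N_H(\sigma),\eta_\sigma^\alpha\rangle\Big)d\sigma .
\]
The jump \eqref{eq: rates} changes $\gamma_N\langle H_t,\eta\rangle$ by $H^N_t(x+e/N)-H^N_t(x)$. Hence $\exp(\gamma_N\Gamma^N_{s,t}(H,\eta))$, $t\ge s$, is the usual exponential martingale, starting from $1$.

\begin{proof}[Proof of Proposition \ref{prop: compact}]
Let $\cP$ be the set of polynomials with rational coefficients in $t$, $\cos2\pi x_i$ and $\sin2\pi x_i$. Let $\cP_0$ consist of those which do not depend on $t$. These sets are countable, and dense in the respective $C^2$ spaces.

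\step{1. Choice of $K_N$}
For $f\in\cP_0$, $H\in\cP$, $V\in\cP^d$ and rational $s\in[0,T]$, consider the conditions
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\langle f,\eta_s\rangle-\Lambda_a(f)\le z'$;
\item $\Gamma^N_{s,t}(H,\eta)\le z$ for all $t\in[s,T]$;
\item $\langle f,\eta_0\rangle-\Lambda_\rho(f)+\Gamma^N_{0,T}(H,\eta)\le z$;
\item $\int_0^T\cA_G(t,\eta_t)\,dt\le z'$, where $G_t(\zeta;x,e):=V_t(x+\frac e{2N})\cdot e$.
\end{enumerate}
Each is $z$-likely. For (i), use stationarity of $\PP^N_a$, \eqref{eq: Laplace} and \eqref{eq: domination}. For (ii), use Doob's inequality. For (iii), use the martingale property, \eqref{eq: Laplace} and Markov's inequality. Condition (iv) is covered by \eqref{eq: tail} once $N\ge\|V\|_\infty$.

Enumerate these events as $A_{N,1},A_{N,2},\dots$. Choose $N_1<N_2<\cdots$ such that, for $N\ge N_m$, the set $B_N\cap A_{N,1}\cap\dots\cap A_{N,m}$ has probability at least $1-\ee^{-(z-1/m)\gamma_N}$. Let $K_N$ be this set when $N_m\le N<N_{m+1}$, and let $K_N:=B_N$ for $N<N_1$. The sets $K_N$ are $z$-likely.

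Now take any sequence $\eta^N\in K_N$. It satisfies \eqref{eq: translation}, and it satisfies each of the conditions above for all large $N$. The rest of the proof is deterministic.

\step{2. Convergence in $\DD$}
Let $\varphi\in\cP_0$ and let $n\ge1$ be an integer. For each rational $s$ and all large $N$, condition (ii) with $H=\pm n\varphi$ gives
\[
|\langle\varphi,\eta^N_t-\eta^N_s\rangle|\le\frac zn+C_{n,\varphi}\int_s^t\|\eta^N_\sigma\|_\alpha^\alpha\,d\sigma,\qquad s\le t\le T.
\]
Apply this with $s$ ranging over the finitely many multiples in $[0,T]$ of a rational $\ell>0$. Bounding the integral by \eqref{eq: split} and \eqref{eq: translation}, we obtain for every $\delta>0$
\[
\limsup_N\sup_{|t-t'|\le\ell}|\langle\varphi,\eta^N_t-\eta^N_{t'}\rangle|\le\frac{2z}n+C'_{n,\varphi}\big(\delta+\ell\|\kappa_\delta\|_\infty^\alpha\big),
\]
where $C'_{n,\varphi}$ does not depend on $\ell$ or $\delta$. The right-hand side vanishes as $\ell\to0$, $\delta\to0$ and $n\to\infty$, in this order.

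The masses are bounded, so the Arzel\`a--Ascoli argument gives a subsequence and a weakly continuous path of measures $\pi_t$ such that $\langle\varphi,\eta^N_t\rangle\to\langle\varphi,\pi_t\rangle$, uniformly in $t$, for every $\varphi\in C(\TTd)$. By (i), continuity and density, $\langle f,\pi_t\rangle-\Lambda_a(f)\le z'$ for all $t$ and all $f\in C(\TTd)$. By \eqref{eq: DV}, every $\pi_t$ has a density $u_t$. Thus $u\in\DD$ is continuous, and $\eta^N\to u$ in $\DD$.

\step{3. Convergence in $L^\alpha_{t,x}$}
For fixed $\delta$, Step 2 shows that $\kappa_\delta*\eta^N\to\kappa_\delta*u$ pointwise and boundedly, hence in $L^\alpha_{t,x}$. By \eqref{eq: mollify} and \eqref{eq: translation},
\[
\limsup_N\La{\eta^N-\kappa_\delta*\eta^N}^\alpha\le C\delta .
\]
So $(\eta^N)$ is a Cauchy sequence in $L^\alpha_{t,x}$, and its limit must be $u$. In particular, $(\eta^N)^\alpha\to u^\alpha$ in $L^1_{t,x}$.

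\step{4. The Cost of the Limit}
We use the following consequence of the Riesz representation theorem. Let $L$ be a linear functional on a vector space, and let $M$ be a linear map from that space to $L^2_{t,x}$. Suppose that $L(H)-\frac12\|MH\|_{L^2_{t,x}}^2\le c$ for all $H$. Scaling $H$ gives $L(H)^2\le2c\|MH\|_{L^2_{t,x}}^2$. Hence $L(H)=\int_0^T\langle g,MH\rangle\,dt$ for some $g$ with $\frac12\|g\|_{L^2_{t,x}}^2\le c$.

For the field in (iv), $N\sum_eG\to\nabla\cdot V$ and $\sum_eG^2\to2|V|^2$ uniformly. Passing to the limit,
\[
-\int_0^T\big\langle u_t^\alpha,\tfrac12\nabla\cdot V_t+|V_t|^2\big\rangle\,dt\le z'
\]
for all $V\in\cP^d$, and so for all smooth $V$. It follows that $\nabla u^\alpha=u^{\alpha/2}w$ in distributions, for some $w\in L^2_{t,x}$. The chain rule in $W^{1,1}$ gives $|\nabla(u^\alpha+\delta)^{1/2}|\le|w|/2$ for every $\delta>0$. Letting $\delta\to0$, we find $u^{\alpha/2}\in L^2([0,T],H^1(\TTd))$.

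Next, pass to the limit in (iii) and optimise over $f$ using \eqref{eq: DV}. For all smooth $H$,
\[
L(H)-\tfrac12\|u^{\alpha/2}\nabla H\|_{L^2_{t,x}}^2\le z-\alpha\cH_\rho(u_0),
\]
where
\[
L(H):=\langle H_T,u_T\rangle-\langle H_0,u_0\rangle-\int_0^T\Big(\langle\partial_tH_t,u_t\rangle+\tfrac12\langle\Delta H_t,u_t^\alpha\rangle\Big)dt .
\]
Hence $L(H)=\int_0^T\langle\nabla H_t,u_t^{\alpha/2}g_t\rangle\,dt$ for some $g$ with $\alpha\cH_\rho(u_0)+\frac12\|g\|_{L^2_{t,x}}^2\le z$. Since $u$ is continuous, smooth approximations of $H=1_{[0,t]}\varphi$ give \eqref{eq: sk}. Therefore $\cI_\rho(u)\le z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thrm: LDP}]
Let $\mathcal E$ be closed and $0<z<\inf_{\mathcal E}\cI_\rho$; if there is no such $z$, there is nothing to prove. By Proposition \ref{prop: compact}, $K_N$ meets $\mathcal E$ for only finitely many $N$. Thus $\limsup_N\gamma_N^{-1}\log\PP^N_\rho(\mathcal E)\le-z$, and we let $z\uparrow\inf_{\mathcal E}\cI_\rho$.
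\end{proof}

\section{Lower Bound}\label{sec: lower}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thrm: LDP}]
Let $\cU$ be open. Let $u\in\cU$ solve the skeleton equation with a control $g$, and suppose that
\[
c:=\alpha\cH_\rho(u_0)+\tfrac12\|g\|_{L^2_{t,x}}^2<\infty .
\]
We construct laws $\QQ^N$ such that
\begin{equation}\label{eq: LB goal}
\limsup_N\gamma_N^{-1}\Ent(\QQ^N|\PP^N_\rho)\le c,\qquad\QQ^N(\cU)\to1 .
\end{equation}
By \eqref{eq: entropy ineq}, this implies $\liminf_N\gamma_N^{-1}\log\PP^N_\rho(\cU)\ge-c$. The lower bound follows on optimising over $u$ and $g$.

\step{1. Initial Data}
Because $\chi\to0$, we can afford a deterministic initial state. Let $\xi^N:=\chi\lfloor u_0^N/\chi\rfloor$, where $u_0^N$ denotes the cube averages of $u_0$. Then $\xi^N\to u_0$ in $L^1$. In \eqref{eq: Pi}, we use $Z(\lambda)\le\ee^{\alpha\lambda}$ and $\log k!\le k\log k-k+1+\log(1+k)$. By concavity of the logarithm,
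\[
-\frac1{\gamma_N}\log\Pi^N_\rho(\xi^N)\le\frac\alpha{N^d}\sum_x\Big(\xi^N\log\frac{\xi^N}\rho-\xi^N+\rho\Big)(x)+\alpha\chi\Big(1+\log\Big(1+\frac{\|u_0\|_1}\chi\Big)\Big).
\]
The last term tends to zero. By convexity, lowering $v$ by at most $\chi\le1/\ee$ increases $v\log v$ by at most $\chi\log(1/\chi)$. Together with Jensen's inequality on each cube, this gives $\int\xi^N\log\xi^N\le\int u_0\log u_0+o(1)$. The other terms converge, since $\rho$ and $\log\rho$ are continuous. Hence
\begin{equation}\label{eq: initial cost}
\limsup_N\big(-\gamma_N^{-1}\log\Pi^N_\rho(\xi^N)\big)\le\alpha\cH_\rho(u_0).
\end{equation}

\step{2. Tilted Dynamics}
The cube averages $g^N$ converge to $g$ in $L^2_{t,x}$. Define
\[
\vartheta_t(\eta,x):=\frac{g^N_t(x)}{N\eta(x)^{\alpha/2}}\quad\text{if }|g^N_t(x)|<\sqrt N\,\eta(x)^{\alpha/2},\qquad\vartheta_t(\eta,x):=0\quad\text{otherwise}.
\]
Checking the two cases, we see that
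\begin{equation}\label{eq: tilt}
|\vartheta|\le N^{-1/2},\qquad r|\vartheta|^2\le\frac{|g^N|^2}{2\chi},\qquad\big|N\eta^\alpha\vartheta-\eta^{\alpha/2}g^N\big|\le N^{-1/2}|g^N|^2 .
\end{equation}
Let $\QQ^N$ be the law of the process which starts from $\xi^N$ and makes the jump \eqref{eq: rates} at rate $r(\eta,x)(1+\vartheta_t(\eta,x)\cdot e)$. By Girsanov's formula,
\[
\Ent(\QQ^N|\PP^N_\rho)=-\log\Pi^N_\rho(\xi^N)+\EE_{\QQ^N}\int_0^T\sum_{x,e}r(\eta_t,x)\,F\big(\vartheta_t(\eta_t,x)\cdot e\big)\,dt,
\]
where $F(\theta):=(1+\theta)\log(1+\theta)-\theta=\frac12\theta^2(1+O(|\theta|))$. Since $\sum_e\frac12(\vartheta\cdot e)^2=|\vartheta|^2$, the bounds \eqref{eq: tilt} show that the integral is at most $\frac12\gamma_N(1+O(N^{-1/2}))\|g^N\|_{L^2_{t,x}}^2$ on every path. With \eqref{eq: initial cost}, this proves the first half of \eqref{eq: LB goal}.

\step{3. Convergence of the Tilted Process}
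Fix $z>0$, and take $K_N$ from Proposition \ref{prop: compact}. For smooth $\varphi$, the functions
\[
\Delta_N\varphi(x):=N^2\sum_e\big(\varphi^N(x+e/N)-\varphi^N(x)\big),\qquad\nabla_N\varphi(x):=\frac N2\sum_e\varphi^N(x+e/N)\,e
\]
converge uniformly to $\Delta\varphi$ and $\nabla\varphi$. Under $\QQ^N$, the process
\[
M^\varphi_t:=\langle\varphi,\eta_t-\eta_0\rangle-\int_0^t\Big(\tfrac12\langle\Delta_N\varphi,\eta_s^\alpha\rangle+\big\langle\nabla_N\varphi,N\eta_s^\alpha\vartheta_s(\eta_s,\cdot)\big\rangle\Big)ds
\]
is a martingale. Its predictable quadratic variation is at most $2d\|\nabla\varphi\|_\infty^2\gamma_N^{-1}\int_0^t\|\eta_s\|_\alpha^\alpha\,ds$. We stop it when this integral exceeds the constant $C$ of \eqref{eq: translation}, which does not happen on $K_N$. Doob's inequality then gives
\begin{equation}\label{eq: martingale small}
\QQ^N\Big(K_N\cap\Big\{\sup_{t\le T}|M^\varphi_t|>\epsilon\Big\}\Big)\to0\qquad\text{for every }\epsilon>0 .
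\end{equation}

Enumerate $\cP_0$ as $\varphi_1,\varphi_2,\dots$. Let $K_{N,m}$ be the set of paths in $K_N$ which start from $\xi^N$ and satisfy $\sup_t|M^{\varphi_j}_t|\le1/m$ for all $j\le m$. We claim that there is an $m$ such that $K_{N,m}\subset\cU$ for all $N\ge m$.

If not, choose $N(m)\ge m$ and $\eta^m\in K_{N(m),m}\setminus\cU$ for every $m$. By Proposition \ref{prop: compact}, a subsequence converges in $\DD$ and in $L^\alpha_{t,x}$ to a path $v\notin\cU$ with $v_0=u_0$. Since $\cI_\rho(v)<\infty$, this path is continuous and $v^{\alpha/2}\in L^2([0,T],H^1(\TTd))$. Moreover, $(\eta^m)^\alpha\to v^\alpha$ in $L^1_{t,x}$ and $(\eta^m)^{\alpha/2}\to v^{\alpha/2}$ in $L^2_{t,x}$. By the last bound in \eqref{eq: tilt}, the fluxes $N\eta^\alpha\vartheta$ of these paths converge to $v^{\alpha/2}g$ in $L^1_{t,x}$. Passing to the limit in $M^{\varphi_j}_t$ shows that $v$ satisfies \eqref{eq: sk} with the control $g$, for every $\varphi_j$ and hence for every smooth $\varphi$. Proposition \ref{prop: FG} gives $v=u\in\cU$, a contradiction.

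The claim and \eqref{eq: martingale small} show that $\QQ^N(\cU^c)\le\QQ^N(K_N^c)+o(1)$. By \eqref{eq: entropy ineq} and Step 2, $\limsup_N\QQ^N(K_N^c)\le c/z$. Since $\QQ^N$ does not depend on $z$, letting $z\to\infty$ completes the proof of \eqref{eq: LB goal}.

\step{4. Sublevel Sets}
Suppose that $\cI_\rho(u^n)\le\lambda$ for all $n$, and let $z>\lambda$. By the lower bound, every ball in $\DD$ around $u^n$ meets the $z$-likely sets $K_N$ for all large $N$. We may thus choose $N(n)\uparrow\infty$ and paths in $K_{N(n)}$ within distance $1/n$ of $u^n$. By Proposition \ref{prop: compact}, a subsequence of $(u^n)$ converges to some $v$ with $\cI_\rho(v)\le z$. Repeating the argument along this subsequence for every $z>\lambda$ gives $\cI_\rho(v)\le\lambda$. Hence $\{\cI_\rho\le\lambda\}$ is compact.
\end{proof}

\section{Large Deviation Integrability Estimate}\label{sec: int}

We apply Lemma \ref{lemma: reversal} to the gradient of a transport cost. Particles on a crowded site must be sent to widely spread destinations. When one of them jumps, we are free to regard it as the one whose destination lies furthest in the direction of the jump.

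\begin{proof}[Proof of Theorem \ref{thrm: int}]
Set $m:=\lceil b/\chi\rceil$, so that $m\chi\le2b$.

\step{1. The Matching Cost}
Let $\|\eta\|_1\le b$, and list the positions of the particles of $\eta$, with multiplicity, as $x_1,\dots,x_n$. A \emph{matching} is a choice of displacements $v_1,\dots,v_n\in N^{-1}\mathbb Z^d$ such that no site of $\TND$ is the destination $x_j+v_j$ of more than $m$ particles. Matchings exist, because $n\le mN^d$. Let
\[
W(\eta):=\min\Big\{\tfrac12\sum_j|v_j|^2:\ (v_j)\text{ is a matching}\Big\}.
\]
In an optimal matching, every coordinate of every $v_j$ lies in $[-\frac12,\frac12]$, since adding an integer vector does not change the destination. Define
\[
G(\zeta;x,e):=N\big(W(\zeta+\chi1_{x+e/N})-W(\zeta+\chi1_x)\big)
\]
if these two configurations have mass at most $b$, and $G:=0$ otherwise.

Fix an optimal matching for $\eta$. Moving particle $j$ from $x$ to $x+e/N$, while keeping its destination, replaces $v_j$ by $v_j-e/N$. Therefore
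\begin{equation}\label{eq: one move}
G(\eta^{-x};x,e)\le\frac1{2N}-v_j\cdot e\qquad\text{for every $j$ with }x_j=x .
\end{equation}
In particular $G\le1$. By antisymmetry $|G|\le1$, so $G$ is a field.

\step{2. Crowded Sites}
For an occupied site $x$ and $1\le i\le d$, set
\[
\ell_i:=1+N\Big(\max_{j:\,x_j=x}v_j\cdot e_i-\min_{j:\,x_j=x}v_j\cdot e_i\Big).
\]
The particles at $x$ have at most $\ell_1\cdots\ell_d$ different destinations, so $\eta(x)\le2b\,\ell_1\cdots\ell_d$. We choose the best $j$ in \eqref{eq: one move} separately for each $e$. The arithmetic--geometric mean inequality then gives
\[
N\sum_eG(\eta^{-x};x,e)\le\sum_{i=1}^d(2-\ell_i)\le2d-d\Big(\frac{\eta(x)}{2b}\Big)^{1/d}.
\]
Also $\sum_eG^2\le2d$. With $\beta:=\frac d4(2b)^{-1/d}$, Young's inequality shows that
\[
\cA_G(\eta)\ge2\beta\|\eta\|_p^p-2d\|\eta\|_\alpha^\alpha\ge\beta\|\eta\|_p^p-C
\]
whenever $\|\eta\|_1\le b$, where $C=C(d,\alpha,b)\ge0$. For all other $\eta$ we have $\cA_G(\eta)=0$. Lemma \ref{lemma: reversal} now gives the theorem.
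\end{proof}

\end{document}
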